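# An elementary solution of Plateau's problem for singular curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Creutz's theorem that every closed rectifiable curve in $\mathbb R^n$, possibly self-intersecting, spans a Hölder continuous $W^{1,p}$ disc of least area, with $p>2$. The proof uses only classical analysis and the geometry of smooth surfaces, and it produces a Lipschitz disc. A second, independent argument proves the metric-space version of the theorem directly.

## 1. Introduction

Let $D\subset\mathbb C$ be the open unit disc, and give $S^1=\partial D$ its angular metric. A map $v\in W^{1,2}(D,\mathbb R^n)$ *spans* a closed rectifiable curve $\Gamma$ if its trace is a continuous, weakly monotone parametrization of $\Gamma$. Put
$$\operatorname{Area}(v)=\int_D|v_x\wedge v_y|,\qquad \operatorname{Fill}(\Gamma)=\inf\{\operatorname{Area}(v): v\text{ spans }\Gamma\}.$$

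Creutz's main theorem [Cr, Theorem 1.1] says that this infimum is attained by a map in $W^{1,p}(D)\cap C^{1/3}_{\rm loc}(D)\cap C^{1/27}(\bar D)$, for some $p>2$. Every rectifiable curve has a Lipschitz parametrization, so the following statement contains it.

**Theorem A.** *Let $\gamma:S^1\to\mathbb R^n$ be an $L$-Lipschitz parametrization of a closed curve $\Gamma$. Then $\gamma$ has a $2L$-Lipschitz extension $u:\bar D\to\mathbb R^n$ with $\operatorname{Area}(u)=\operatorname{Fill}(\Gamma)$.*

### Previous proofs

Douglas and Radó solved Plateau's problem for Jordan curves. Hass [Ha] found continuous minimizers for singular curves.

Creutz glues a collar to the target along $\Gamma$. He then applies an isoperimetric inequality for the glued space and the Lytchak–Wenger existence and regularity theory in metric spaces [LW1, LW2, LW3]. Creutz and Fitzi [CF] extend this method to other topological types and to all proper targets. Druţu, Lang, Papasoglu and Stadler [DLPS, Theorem 2.2] deduce from Creutz's theorem that a Lipschitz minimizer exists.

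The simplest proof known to me is due to Lytchak and Stadler [LS]. They obtain a $5L$-Lipschitz extension of least area among Lipschitz extensions, and they also treat CAT($\kappa$) targets. After reducing to embedded curves, they replace a competitor by a length-minimizing disc. The main theorem of Petrunin and Stadler [PS] shows that its intrinsic metric space is a CAT(0) disc. They reparametrize this disc by a geodesic cone, which is monotone by a lemma of Stadler [St].

### What is new

We keep the geodesic cone of [St, DLPS, LS], but form it in an explicit smooth surface. By an idea of Radó [Ra], a competitor can be replaced by a harmonic polynomial $h$. The new observation is that, for small $\delta$ and large $N$, the map
$$z\mapsto\Big(h(z),\ \delta z,\ \frac{\delta z^{N+1}}{N+1}\Big)$$
makes $\mathbb C$ a complete surface of nonpositive curvature in which $D$ is convex, while hardly changing the boundary length.

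This removes length-minimizing discs, the Petrunin–Stadler theorem, all singular spaces, and the reduction to embedded curves. The main inputs left are isothermal coordinates, Dirichlet's principle and the Cartan–Hadamard theorem. No solution of Plateau's problem is assumed. **Section 2 is the complete proof**, including the comparison with all Sobolev competitors.

Creutz also proves his theorem in proper metric spaces. Section 3 gives a direct proof of that version, with a better global Hölder exponent. There, a one-sided bound on the Hopf differential replaces both the glued space and the solution for Jordan curves.

### Conventions

We assume that $\Gamma$ has length $l>0$, since otherwise a constant map works. We identify maps on $S^1$ with $2\pi$-periodic functions of $\theta$.

Let $\bar\gamma$ be an $l$-periodic arclength parametrization of $\Gamma$, oriented like $\gamma$. Up to a reflection of $S^1$, every parametrization of $\Gamma$ has the form $\bar\gamma\circ\sigma$, where $\sigma$ is continuous and nondecreasing and $\sigma(\theta+2\pi)=\sigma(\theta)+l$. In particular $\gamma=\bar\gamma\circ\sigma_0$ with $\sigma_0$ Lipschitz.

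If two such functions $\sigma_0,\sigma_1$ are locally $W^{1,2}$, then
$$(t,\theta)\mapsto\bar\gamma\big((1-t)\sigma_0(\theta)+t\sigma_1(\theta)\big),\qquad 0\le t\le1, \tag{1}$$
is a $W^{1,2}$ annulus joining the two parametrizations. It has zero area, since it factors locally through $\mathbb R$.

## 2. Proof of Theorem A

We use two classical facts.

* **Isothermal coordinates** [Jo, §3.1]. For every smooth immersion $W:\bar D\to\mathbb R^m$ there is a smooth diffeomorphism $\psi$ of $\bar D$ such that $W\circ\psi$ is conformal.
* **Cartan–Hadamard.** In a complete, simply connected Riemannian surface of curvature $K\le0$, each exponential map is a diffeomorphism. The distance from a point and the norm of a Jacobi field are convex along geodesics.

**Lemma 1.** *Let $h:\mathbb C\to\mathbb R^n$ be a harmonic polynomial, and let $\beta$ be a smooth diffeomorphism of $S^1$ such that $h\circ\beta$ has speed less than $\Lambda$ everywhere. Then $h\circ\beta$ has a $2\Lambda$-Lipschitz extension to $\bar D$ with area $\operatorname{Area}(h|_D)$.*

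*Proof.* **The metric.** Let $g$ be the metric on $\mathbb C$ induced by the harmonic immersion
$$H(z)=\Big(h(z),\ \delta z,\ \frac{\delta z^{N+1}}{N+1}\Big)\in\mathbb R^n\times\mathbb C^2 .$$
In polar coordinates,
$$g=|dh|^2+\delta^2(1+r^{2N})(dr^2+r^2d\theta^2)=:E\,dr^2+2F\,dr\,d\theta+G\,d\theta^2 .$$
At points of $S^1$ this does not depend on $N$. Fix $\delta>0$ so small that $\beta$ has $g$-speed at most $\Lambda$.

The metric is complete because $g\ge\delta^2|dz|^2$. Since $H_{yy}=-H_{xx}$, the Gauss equation gives
$$|H_x\wedge H_y|^2K=\langle H_{xx}^\perp,H_{yy}^\perp\rangle-|H_{xy}^\perp|^2\le0 .$$

**Convexity.** We claim that, for large $N$, every nonconstant geodesic $(r(t),\theta(t))$ satisfies
$$r\ge1\ \text{ and }\ \dot r=0\quad\Longrightarrow\quad\ddot r>0. \tag{2}$$
Where $\dot r=0$, the geodesic equation reads
$$2(EG-F^2)\,\ddot r=G\,\big[G_r-2F_\theta+FG_\theta/G\big]\,\dot\theta^2 .$$
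The functions $F$, $F_\theta$, $G_\theta$ and $G_r-(2N+2)\delta^2r^{2N+1}$ are polynomials in $r,\cos\theta,\sin\theta$ that do not depend on $N$. Also $G\ge\delta^2$ for $r\ge1$. So for $r\geq 1$ the bracket is at least
$$(2N+2)\delta^2r^{2N+1}-ar^m,$$
with $a,m$ independent of $N$. For large $N$ this is positive on $[1,\infty)$, which proves (2). Fix such an $N$.

Let $o$ be the midpoint of the geodesic from $\beta(1)$ to $\beta(-1)$. By (2), $r$ has no interior maximum of value at least $1$ on this geodesic, so $o\in D$. By convexity of the distance,
$$d_g(o,x)\le\tfrac12\big(d_g(\beta(1),x)+d_g(x,\beta(-1))\big)\le\tfrac\pi2\Lambda\qquad(x\in S^1). \tag{3}$$

Every geodesic ray from $o$ leaves $D$, because $\exp_o$ is a diffeomorphism. When it first reaches $S^1$ we have $\dot r>0$, since otherwise (2) would give a strict local minimum of $r$. Afterwards $\dot r$ stays positive, since at its first zero we would have $\ddot r\le0$. So every ray meets $S^1$ exactly once.

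**The cone.** It follows that
$$\Phi(te^{i\theta})=\exp_o\!\big(t\,\exp_o^{-1}\beta(e^{i\theta})\big)$$
is a homeomorphism of $\bar D$ that extends $\beta$ and is smooth away from $0$. By (3), $|\Phi_t|_g\le\pi\Lambda/2$. The Jacobi field $t\mapsto\Phi_\theta$ vanishes at $t=0$ and has norm at most $\Lambda$ at $t=1$. By convexity, $|\Phi_\theta|_g\le t\Lambda$.

Hence $\Phi:\bar D\to(\mathbb C,g)$ has Lipschitz constant at most $\sqrt{1+\pi^2/4}\,\Lambda<2\Lambda$. The map $h:(\mathbb C,g)\to\mathbb R^n$ is $1$-Lipschitz, so $h\circ\Phi$ is a $2\Lambda$-Lipschitz extension of $h\circ\beta$. Since $\Phi$ is a Lipschitz bijection of $\bar D$, change of variables gives $\operatorname{Area}(h\circ\Phi)=\operatorname{Area}(h|_D)$. ∎

*Proof of Theorem A.* The straight cone over $\gamma$ shows that $\operatorname{Fill}(\Gamma)<\infty$. Fix $\varepsilon>0$. Call a smooth map $w:\bar D\to\mathbb R^n$ *good* if
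$$\operatorname{Area}(w)<\operatorname{Fill}(\Gamma)+\varepsilon,\qquad\text{and}\qquad |w-\gamma|<\varepsilon,\quad |w_\theta|<L+\varepsilon\ \text{ on }S^1 .$$

**Step 1: there is a good map.** Take $v$ spanning $\Gamma$, with trace $c=\bar\gamma\circ\sigma$ and area less than $\operatorname{Fill}(\Gamma)+\varepsilon$. Let $P\in W^{1,2}(D)\cap C(\bar D)$ be the harmonic extension of $c$. The smooth curves $c_\rho(\theta)=P(\rho e^{i\theta})$ converge uniformly to $c$ as $\rho\to1$. They are averages of rotations of $c$, so they have length at most $l$.

Let $\sigma_1$ be a piecewise linear interpolant of $\sigma$. Attach three annuli to $v$, in this order:

1. a copy of $P|_{\{\rho\le|z|\le1\}}$, leading from $c$ to $c_\rho$;
2. the straight-line homotopy from $c_\rho$ to $\bar\gamma\circ\sigma_1$, which is Lipschitz and has area at most $l\,\|c_\rho-\bar\gamma\circ\sigma_1\|_\infty$;
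3. the zero-area annulus (1), leading from $\bar\gamma\circ\sigma_1$ to $\gamma$.

For $\rho$ near $1$ and $\sigma_1$ near $\sigma$, the result is a $W^{1,2}$ disc with trace $\gamma$ and area less than $\operatorname{Fill}(\Gamma)+\varepsilon$. Rescale its domain to $\{|z|\le\frac12\}$, extend it by $\gamma(z/|z|)$, which adds no area, and mollify. Area is continuous in $W^{1,2}$, and near $S^1$ the extended map has gradient at most $L/|z|$. So a sufficiently fine mollification $w$ is good.

**Step 2: harmonic replacement.** For small $\eta>0$, the immersion $W(z)=(w(z),\eta z)$ still has area less than $\operatorname{Fill}(\Gamma)+\varepsilon$. Choose $\psi$ with $W\circ\psi$ conformal, and put $\beta=\psi^{-1}|_{S^1}$.

Let $h$ be the harmonic polynomial whose boundary values are a partial sum of the Fourier series of $w\circ\psi|_{S^1}$. Truncating the series does not increase the energy of the harmonic extension. So Dirichlet's principle gives
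$$\operatorname{Area}(h|_D)\le\tfrac12\int_D|\nabla h|^2\le\tfrac12\int_D|\nabla(w\circ\psi)|^2\le\tfrac12\int_D|\nabla(W\circ\psi)|^2=\operatorname{Area}(W).$$
The partial sums converge in $C^1(S^1)$. We may therefore assume that $h\circ\beta$, like $w|_{S^1}$, is $\varepsilon$-close to $\gamma$ and has speed less than $L+\varepsilon$. Lemma 1 now gives a $2(L+\varepsilon)$-Lipschitz map $u_\varepsilon$ with
$$\operatorname{Area}(u_\varepsilon)<\operatorname{Fill}(\Gamma)+\varepsilon,\qquad |u_\varepsilon-\gamma|<\varepsilon\ \text{ on }S^1 .$$

**Step 3: the limit.** By Arzelà–Ascoli, along a sequence $\varepsilon\to0$ the maps $u_\varepsilon$ converge uniformly to a $2L$-Lipschitz extension $u$ of $\gamma$. Their gradients converge weakly. So do their $2\times2$ minors, which are bounded and satisfy
$$u^i_xu^j_y-u^i_yu^j_x=(u^iu^j_y)_x-(u^iu^j_x)_y$$
in the sense of distributions. The $L^1$ norm is weakly lower semicontinuous, so $\operatorname{Area}(u)\le\operatorname{Fill}(\Gamma)$. Equality holds because $u$ spans $\Gamma$. ∎

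## 3. Metric targets

This section is independent of Section 2. Let $X$ be a proper metric space. A map $u\in W^{1,2}(D,X)$ has, at almost every point, an approximate metric differential $du$, which is a seminorm on $\mathbb C$. For a seminorm $s$ put
$$|s|=\max_{S^1}s,\qquad J(s)=\frac{\pi}{\mathcal L^2(\{s\le1\})},$$
$$e(s)=\frac1\pi\int_0^{2\pi}s(e^{i\theta})^2\,d\theta,\qquad \varphi(s)=\frac1\pi\int_0^{2\pi}s(e^{i\theta})^2e^{-2i\theta}\,d\theta .$$
The area of $u$ is $\int_DJ(du)$, its energy is $\mathcal E(u)=\int_De(du)$, and its Hopf differential is $\varphi_u=\varphi(du)$. Spanning and $\operatorname{Fill}$ are defined as before.

The space $X$ satisfies a *$(C,l_0)$-quadratic isoperimetric inequality*, where $0<l_0\le\infty$, if every Lipschitz loop of length $\ell<l_0$ is the trace of a $W^{1,2}$ disc of area at most $C\ell^2$. It has *property (ET)* if, for every $u$, almost every $du$ comes from a possibly degenerate inner product. Put $\kappa=1$ if $X$ has (ET), and $\kappa=2$ otherwise.

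**Theorem B.** *Let $X$ be proper and satisfy a $(C,l_0)$-quadratic isoperimetric inequality. Let $\gamma$ be an $L$-Lipschitz parametrization of a closed curve $\Gamma$ with $\operatorname{Fill}(\Gamma)<\infty$. Then there is a disc $u$ with trace $\gamma$ and area $\operatorname{Fill}(\Gamma)$ such that:*

1. *$u\in W^{1,p}(D,X)$ for some $p=p(C)>2$. If $l<l_0$, then $\big\||du|\big\|_{L^p}\le M(C)L$.*
2. *$u\in C^\alpha(\bar D,X)$ whenever $0<\alpha\le\frac12$ and $4\pi\kappa C\alpha<1$.*

This contains Theorems 1.2 and 1.3 of [Cr]. It also covers the exponent $\alpha=1/(\kappa(4\pi C+2))$ of Theorem 4.3 there. Creutz obtains that exponent in the interior, and $\alpha/9$ up to the boundary.

We may assume $C>0$: if $C=0$, replace it by $1/100$. We use the following general facts about Sobolev maps; see [KS, §1] and [LW1].

* **(S1)** A sequence with fixed trace and bounded energy has a subsequence converging in $L^2$ to a Sobolev map with the same trace. Energy and area are lower semicontinuous along it. (For area, see [LW1, Corollary 5.8].)
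* **(S2)** Maps on adjacent Lipschitz domains with matching traces can be glued. The chain rule holds for bi-Lipschitz changes of variable.
* **(S3)** On almost every leaf of a smooth foliation by curves, $u$ is a $W^{1,2}$ curve of speed at most $|du|$. Where the leaves meet $S^1$ transversally, the end values are given by the trace.

The isoperimetric inequality extends to $W^{1,2}$ loops: fill the constant-speed parametrization and attach the annulus (1). By (S2), it then applies on every domain bi-Lipschitz to $D$.

Let $\mathcal F$ be the set of maps in $W^{1,2}(D,X)$ with trace $\gamma$.

### 3.1 Fixing the trace

The following is [LW3, Lemma 4.8]. We include a proof, which follows their idea of refilling small cells along the boundary.

**Lemma 2.** $\inf_{\mathcal F}\operatorname{Area}=\operatorname{Fill}(\Gamma)$. *In particular, $\mathcal F$ is nonempty.*

*Proof.* Let $v$ have trace $\bar\gamma\circ\sigma$, and let $\eta=\pi/N\le\frac12$. The zigzag
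$$Z_\tau=\{r=1-\operatorname{dist}(\theta-\tau,\,2\eta\mathbb Z)\}$$
touches $S^1$ at the angles $\theta_j=\tau+2j\eta$ and cuts off $N$ curvilinear triangles $T_j$. As $\tau$ runs through $[0,2\eta)$, it sweeps out the annulus $A=\{1-\eta<r<1\}$ twice. Hence
$$\int_0^{2\eta}\Big(\int_{Z_\tau}|dv|^2\Big)d\tau\le6\int_A|dv|^2 .$$
Choose $\tau$ such that (S3) applies to all sides of the zigzag and $\int_{Z_\tau}|dv|^2\le\frac3\eta\int_A|dv|^2$. Let $a_j$ be the length of $v$ along the two inner sides of $T_j$. These sides have total length at most $3\eta$, so Cauchy–Schwarz gives
$$\sum_j a_j^2\le9\int_A|dv|^2\to0\qquad(N\to\infty).$$
The numbers $b_j=\sigma(\theta_{j+1})-\sigma(\theta_j)$ satisfy $\sum b_j^2\le l\max b_j\to0$.

Let $\sigma_1$ interpolate $\sigma$ linearly at the $\theta_j$. For large $N$, refill each $T_j$ by the isoperimetric inequality, with boundary values $v$ on the inner sides and $\bar\gamma\circ\sigma_1$ on the outer side. This adds area at most $C\sum(a_j+b_j)^2$, which tends to $0$. Attaching the annulus (1) gives a map in $\mathcal F$. ∎

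### 3.2 Existence

**Lemma 3.** *Every seminorm satisfies $|s|^2\le2J(s)+16|\varphi(s)|$. If $s$ comes from a possibly degenerate inner product, the factor $2$ can be replaced by $1$.*

*Proof.* In the inner product case, let $a\ge b$ be the singular values. Then $J=ab$ and $|\varphi|=(a^2-b^2)/2$, so $a^2\le J+2|\varphi|$.

In general, rotate and scale so that $|s|=s(1)=1$, and put $b=s(i)$. The unit ball of $s$ contains $\bar D$ and has $1$ on its boundary, so its supporting line there is vertical. Thus
$$|x|\le s(x+iy)\le|x|+b|y| .$$
Suppose $b\ge2/\pi$. The unit ball lies in $\{|x|\le1\}$, and its longest vertical chord is the central one, of length $2/b$. So its area is at most $2\pi$, and $J\ge\frac12$.

Suppose $b<2/\pi$. Pairing the directions $e^{i\theta}$ and $ie^{i\theta}$ gives
$$\operatorname{Re}\varphi\ge\frac4\pi\int_0^{\pi/4}\big[\cos^2\theta-(\sin\theta+b\cos\theta)^2\big]\cos2\theta\,d\theta=\frac12-\frac b\pi-\Big(\frac1\pi+\frac14\Big)b^2>\frac1{16}.\qquad∎$$

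The next lemma is the key step. Pushing a disc inward and filling the gap with $\gamma(z/|z|)$ costs no area, and this alone controls the Hopf differential.

**Lemma 4.** *Suppose $u\in\mathcal F$ has least energy among the maps in $\mathcal F$ with the same area. Then, for every disc $B_r\subset\mathbb C$ of radius $r$,*
$$\int_{B_r\cap D}|\varphi_u|\le2\pi rL^2,\qquad\text{and}\qquad\|\varphi_u\|_{L^{3/2}(D)}\le c_0L^2, \tag{4}$$
*where $c_0$ is an absolute constant.*

*Proof.* Let $\xi\in C_c^\infty(\mathbb C,\mathbb C)$ satisfy $\xi(z)=-a(z)z$ on $S^1$. Assume either that $a>0$, or that $\xi$ is supported in $D$, so that $a=0$. For small $t>0$, the map $f_t=\mathrm{id}+t\xi$ is a diffeomorphism taking $D$ onto $\{r<1-ta(\theta)\}$.

Define $u_t=u\circ f_t^{-1}$ on $f_t(D)$, and $u_t(z)=\gamma(z/|z|)$ on the rest of $D$. Then $u_t\in\mathcal F$ has the same area as $u$. The outer part has energy at most $tL^2\int a\,d\theta+O(t^2)$.

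For the inner part put $A=Df_t$, so that $Av=v+t(\xi_zv+\xi_{\bar z}\bar v)$. The substitution $v\mapsto Av/|Av|$ on $S^1$ has Jacobian $\det A/|Av|^2$. Therefore
$$e(s\circ A^{-1})\det A=\frac1\pi\int_{S^1}s(v)^2\Big(\frac{\det A}{|Av|^2}\Big)^2dv=e(s)-4t\operatorname{Re}\big(\varphi(s)\,\xi_{\bar z}\big)+O(t^2)\,e(s).$$
Since $\mathcal E(u_t)\ge\mathcal E(u)$, we obtain
$$4\operatorname{Re}\int_D\varphi_u\,\xi_{\bar z}\le L^2\int_0^{2\pi}a\,d\theta. \tag{5}$$

Apply (5) to $\pm\xi$ and $\pm i\xi$, with $\xi$ supported in $D$. By Weyl's lemma, $\varphi_u$ is holomorphic.

Now let $a$ be the Poisson kernel of a point $w\in D$, normalized by $\int a\,d\theta=1$. For $\rho<1$, Stokes' theorem gives
$$\int_D\varphi_u(\rho z)\,\xi_{\bar z}=-\frac12\int_{S^1}a\,z^2\varphi_u(\rho z)\,d\theta=-\frac12w^2\varphi_u(\rho w).$$
As $\rho\to1$, we have $\varphi_u(\rho\,\cdot)\to\varphi_u$ in $L^1(D)$. So (5) says that the holomorphic function $1+2w^2\varphi_u(w)/L^2$ has nonnegative real part.

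By Herglotz's theorem, this function equals $\int\frac{\zeta+w}{\zeta-w}\,d\mu(\zeta)$ for a probability measure $\mu$ on $S^1$. Equivalently, $w\varphi_u(w)=L^2\int\frac{d\mu(\zeta)}{\zeta-w}$. Subtract the value at $w=0$ and divide by $w$:
$$\varphi_u(w)=L^2\int_{S^1}\frac{d\mu(\zeta)}{\zeta(\zeta-w)} .$$
Each function $w\mapsto|\zeta-w|^{-1}$ has integral at most $2\pi r$ over $B_r$, and these functions are uniformly bounded in $L^{3/2}(D)$. This proves (4). ∎

By (S1) and Lemma 2, the functional $\operatorname{Area}+\varepsilon\mathcal E$ has a minimizer $u_\varepsilon\in\mathcal F$. This penalization is due to Hildebrandt and von der Mosel [HM]; see also [LW4]. Lemma 4 applies to $u_\varepsilon$. Since $e(s)\le2|s|^2$, Lemma 3 then gives
$$\mathcal E(u_\varepsilon)\le4\operatorname{Area}(u_\varepsilon)+64\pi L^2 .$$
Moreover, $\operatorname{Area}(u_\varepsilon)\le\operatorname{Area}(v)+\varepsilon\mathcal E(v)$ for every $v\in\mathcal F$. So the energies stay bounded as $\varepsilon\to0$, and (S1) yields an area minimizer in $\mathcal F$.

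Using (S1) again, choose $u$ of least energy among these minimizers. It has area $\operatorname{Fill}(\Gamma)$ by Lemma 2, and it satisfies (4) by Lemma 4.

### 3.3 Regularity

We use the standard arguments of Morrey and Gehring, as in [LW1, LW2]. Because (4) holds up to $S^1$, no separate boundary argument is needed.

Extend $|du|$, $J=J(du)$ and $\varphi_u$ by zero outside $D$, and put $q=|du|+L$. By Lemma 3, for each $\lambda>\kappa$ there is a constant $c=c(\lambda,\kappa)$ with
$$q^2\le\lambda J+f,\qquad f:=c\,(|\varphi_u|+L^2). \tag{6}$$

Choose $r_0\in(0,1]$ such that $\int_{B_{r_0}}J\le Cl_0^2$ for all discs of radius $r_0$. If $l<l_0$, then $\operatorname{Area}(u)\le Cl^2$, and we take $r_0=1$. For every centre and almost every $r<r_0$,
$$\int_{B_r}J\le C\Big(\int_{\partial B_r}q\Big)^2. \tag{7}$$
To see this, note that $\Omega=B_r\cap D$ is convex, so the arc $S^1\cap B_r$ has length at most $2\pi r$. By (S3), the trace of $u|_\Omega$ is a $W^{1,2}$ loop of length at most $\int_{\partial B_r}q$. If its length is at least $l_0$, then (7) follows from the choice of $r_0$. Otherwise, refill $\Omega$ by the isoperimetric inequality and use the minimality of $u$.

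**Higher integrability.** Take $\lambda=3$, and write $\langle\cdot\rangle_r$ for the mean over $B_r$. Let $2\rho\le r_0$. Choose $r\in(\rho,2\rho)$ satisfying (7) and $\int_{\partial B_r}q\le\rho^{-1}\int_{B_{2\rho}}q$. Then (6) gives
$$\langle q^2\rangle_\rho\le48\pi C\,\langle q\rangle_{2\rho}^2+4\langle f\rangle_{2\rho}.$$
By (4), $f\in L^{3/2}_{\rm loc}$. Gehring's lemma, in the form [Gi, Chapter V, Proposition 1.1], states that these inequalities imply
$$\langle q^p\rangle_\rho^{2/p}\le c_1\Big(\langle q^2\rangle_{2\rho}+\langle f^{p/2}\rangle_{2\rho}^{2/p}\Big)\qquad(2\rho\le r_0),$$
with $p\in(2,3)$ and $c_1$ depending only on $C$. Thus $u\in W^{1,p}(D,X)$.

If $l<l_0$, then $r_0=1$ and $\operatorname{Area}(u)\le C(2\pi L)^2$. For $\rho=\frac12$, (4) and (6) bound the right-hand side by $c_2(C)L^2$. Covering $D$ by finitely many such discs proves assertion 1.

**Hölder continuity.** Given $\alpha$ as in assertion 2, choose $\lambda>\kappa$ such that $k=1/(2\pi\lambda C)$ satisfies $k\ge2\alpha$ and $k\ne1$. Put $m(r)=\int_{B_r}q^2$. By (4), (6), (7) and Cauchy–Schwarz,
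$$k\,m(r)\le r\,m'(r)+c_3r\qquad\text{for almost every }r<r_0,$$
with $c_3$ independent of the centre. Hence $(r^{-k}m)'\ge-c_3r^{-k}$. Integrating from $r$ to $r_0$ gives
$$\int_{B_r\cap D}|du|^2\le m(r)\le c_4(r^k+r)\le2c_4r^{2\alpha},$$
again uniformly in the centre.

Apply Morrey's Dirichlet growth theorem to the real functions $d(x,u(\cdot))$, with $x$ in a countable dense subset of $X$. Their gradients are bounded by $|du|$, so they are $\alpha$-Hölder on $\bar D$ with a common constant. Therefore $u$ has a representative in $C^\alpha(\bar D,X)$. This proves Theorem B. ∎

## References

[Cr] P. Creutz, *Plateau's problem for singular curves*, arXiv:1904.12567.

[CF] P. Creutz and M. Fitzi, *The Plateau–Douglas problem for singular configurations and in general metric spaces*, arXiv:2008.08922.

[DLPS] C. Druţu, U. Lang, P. Papasoglu and S. Stadler, *Minimal tetrahedra and an isoperimetric gap theorem in non-positive curvature*, arXiv:2502.03389.

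[Gi] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton University Press, 1983.

[Ha] J. Hass, *Singular curves and the Plateau problem*, Internat. J. Math. 2 (1991).

[HM] S. Hildebrandt and H. von der Mosel, *On two-dimensional parametric variational problems*, Calc. Var. PDE 9 (1999).

[Jo] J. Jost, *Two-Dimensional Geometric Variational Problems*, Wiley, 1991.

[KS] N. Korevaar and R. Schoen, *Sobolev spaces and harmonic maps for metric space targets*, Comm. Anal. Geom. 1 (1993).

[LS] A. Lytchak and S. Stadler, *Existence of least-area discs*, arXiv:2609.15507.

[LW1] A. Lytchak and S. Wenger, *Area minimizing discs in metric spaces*, Arch. Ration. Mech. Anal. 223 (2017).

[LW2] A. Lytchak and S. Wenger, *Regularity of harmonic discs in spaces with quadratic isoperimetric inequality*, Calc. Var. PDE 55 (2016).

[LW3] A. Lytchak and S. Wenger, *Intrinsic structure of minimal discs in metric spaces*, Geom. Topol. 22 (2018).

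[LW4] A. Lytchak and S. Wenger, *Energy and area minimizers in metric spaces*, Adv. Calc. Var. 10 (2017).

[PS] A. Petrunin and S. Stadler, *Metric-minimizing surfaces revisited*, Geom. Topol. 23 (2019).

[Ra] T. Radó, *The problem of the least area and the problem of Plateau*, Math. Z. 32 (1930).

[St] S. Stadler, *The structure of minimal surfaces in CAT(0) spaces*, J. Eur. Math. Soc. 23 (2021).
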